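\documentclass[11pt]{article}
\usepackage{amsmath,amsthm,amssymb}
\usepackage{enumitem}
\usepackage[a4paper,margin=2cm]{geometry}
\setlist[enumerate]{label=\rm(\roman*)}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newcommand{\ov}{\overline}
\newcommand{\claim}[1]{\medskip\noindent\textbf{Claim #1.}}

\title{A splitter theorem for 3-connected even delta-matroids}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
A delta-matroid is even if the sizes of its feasible sets have the same parity. An even delta-matroid is $3$-connected if it is neither a direct sum nor a $2$-sum of smaller ones.

In 1980, Seymour proved the splitter theorem for $3$-connected matroids. We extend it to all even delta-matroids, with no assumption of representability. If $N$ is a $3$-connected proper minor of a $3$-connected even delta-matroid $D$ and has at least four elements, then one element of $D$ can be deleted or contracted while keeping both $3$-connectivity and a minor equivalent to $N$, unless $D$ is equivalent to a wheel, a whirl, or the binary delta-matroid of an odd cycle. We deduce that, with the same exceptions, every $3$-connected even delta-matroid with at least four elements has two non-essential elements. This is a common generalization of theorems of Tutte, of Oxley and Wu, and of Kim and Oum.

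Our proof also gives a splitter theorem, with no exceptions, for tight $3$-matroids, which correspond to vf-safe delta-matroids.
\end{abstract}

\section{Introduction}

An element of a $3$-connected matroid is \emph{non-essential} if its deletion or its contraction is $3$-connected. Tutte's wheels-and-whirls theorem~\cite{Tutte} provides such an element in every $3$-connected matroid with at least four elements other than a wheel or a whirl, and Oxley and Wu~\cite{OW} proved that there are at least two. Seymour's splitter theorem~\cite{Seymour} provides one whose removal also keeps a copy of a prescribed $3$-connected proper minor.

There are parallel results for prime graphs. A graph is \emph{prime} if its vertex set has no partition $(X,Y)$ with $|X|,|Y|\ge2$ for which the $X\times Y$ submatrix of the adjacency matrix has rank at most $1$. Bouchet~\cite{Bprime} and Allys~\cite{Allys} proved chain theorems for vertex-minors of prime graphs. Geelen's thesis~\cite{Geelen} contains splitter theorems for pivot-minors and vertex-minors, the latter going back to Bouchet. Kim and Oum~\cite{KO} proved the analogues of the theorem of Oxley and Wu.

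Even delta-matroids~\cite{Bgreedy} include both matroids and graphs up to pivoting. An \emph{even delta-matroid} $D$ consists of a finite set $V$, whose members we call \emph{vertices}, and a nonempty family of \emph{feasible} subsets of $V$ with the following property: for feasible $F,F'$ and $u\in F\triangle F'$, there is $w\in (F\triangle F')-\{u\}$ such that $F\triangle\{u,w\}$ is feasible. Deletion and contraction are defined from the feasible sets as they are from the bases of a matroid. The \emph{twist} by $X\subseteq V$ replaces each feasible set $F$ with $F\triangle X$. Two delta-matroids are \emph{equivalent} if one is isomorphic to a twist of the other. For a graph $G$, the sets indexing nonsingular principal submatrices of its adjacency matrix over $\mathrm{GF}(2)$ form an even delta-matroid $D(G)$. These and their twists are the \emph{binary} even delta-matroids.

A set $X\subseteq V$ is a \emph{separator} if $(F\cap X)\cup(F'-X)$ is feasible for all feasible $F$ and $F'$. It is \emph{$2$-separating} if this holds whenever $|F\cap X|\equiv|F'\cap X|\pmod 2$. These conditions describe direct sums and $2$-sums. We say that $D$ is \emph{connected} if its only separators are $\emptyset$ and $V$, and \emph{$3$-connected} if moreover it has no $2$-separating set $X$ with $|X|,|V-X|\ge2$. For matroids this is the usual notion, and for $|V|\ge4$, $D(G)$ is $3$-connected exactly when $G$ is prime; see Lemma~\ref{lem:special}.

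For connected even delta-matroids, Bouchet~\cite{MM3} proved a chain theorem, and Chun, Chun, and Noble~\cite{CCN} proved a splitter theorem. To the best of our knowledge, it has remained open whether the theorems of Tutte and Seymour extend to $3$-connected even delta-matroids beyond the matroid case and the binary case. We prove that both do.

The \emph{fundamental graph} of $D$ at a feasible set $F$ joins distinct $u,w\in V$ when $F\triangle\{u,w\}$ is feasible. We call $D$ \emph{cyclic} if one of its fundamental graphs is a cycle. Up to equivalence, the cyclic even delta-matroids are the wheels, the whirls, and $D(C)$ for odd cycles $C$; see Section~\ref{sec:noness}.

\begin{theorem}\label{thm:splitter}
Let $D$ be a $3$-connected even delta-matroid and let $N$ be a $3$-connected proper minor of $D$ with at least four vertices. If $D$ is not cyclic, then it has a vertex $v$ such that $D\setminus v$ or $D/v$ is $3$-connected and has a minor equivalent to $N$.
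\end{theorem}

A vertex $v$ is \emph{non-essential} if $D\setminus v$ or $D/v$ is $3$-connected, and \emph{essential} otherwise. The next theorem extends \cite[Corollary~3.5]{OW} and \cite[Theorem~1.3]{KO}. Its proof uses these two special cases.

\begin{theorem}\label{thm:two}
A $3$-connected even delta-matroid with at least four vertices is cyclic or has at least two non-essential vertices.
\end{theorem}

Like the authors of~\cite{MM3,CCN}, we work with Bouchet's tight $q$-matroids, defined in Section~\ref{sec:pre}. For $q=2$ they are the even delta-matroids up to twisting. For $q=3$ they correspond to vf-safe delta-matroids, as shown by Brijder and Hoogeboom~\cite{BH}, and they include isotropic systems. We reserve the word \emph{cyclic} for $q=2$. Thus the following theorem is Theorem~\ref{thm:splitter} when $q=2$, and it has no exceptions when $q=3$.

\begin{theorem}\label{thm:main}
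Let $q\in\{2,3\}$, let $M$ be a $3$-connected tight $q$-matroid, and let $N$ be a $3$-connected proper minor of $M$ with at least four vertices. If $M$ is not cyclic, then some elementary minor of $M$ is $3$-connected and has a minor isomorphic to $N$.
\end{theorem}

\begin{corollary}\label{cor:chain}
Let $q\in\{2,3\}$ and let $N$ be a $3$-connected minor, with at least four vertices, of a $3$-connected tight $q$-matroid $M$. Suppose that no cyclic minor of $M$ has a proper minor isomorphic to $N$. Then there are $3$-connected tight $q$-matroids $M_0\cong N,M_1,\dots,M_t=M$, each an elementary minor of the next.
\end{corollary}

We start from the idea of Kim and Oum~\cite[Theorem~1.10]{KO}, which develops Allys's work on triangles and the fans of Tutte and of Oxley and Wu. Triangles line up in tight paths, the ends of a maximal tight path can be removed, and a tight path that closes up forces a cycle. These arguments rest on the fact that every essential vertex lies in a triangle (for matroids, a triangle or a triad).

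That fact is false for even delta-matroids, as we show in Section~\ref{sec:tri}. We therefore build the tight paths from pairs of elements whose removal leaves a copy of $N$, and prove that triangles are forced along them. This gives the following theorem.

\begin{theorem}\label{thm:ends}
Let $q\in\{2,3\}$ and let $M$ be a $3$-connected tight $q$-matroid that is not cyclic. Let $N$ be a $3$-connected minor of $M$ with $|V(N)|=|V(M)|-2\ge4$. Then at each of two distinct vertices, $M$ has a $3$-connected elementary minor with a minor isomorphic to $N$.
\end{theorem}

Section~\ref{sec:pre} reviews tight multimatroids, and Section~\ref{sec:shrink} studies their $2$-separating sets. We prove Theorem~\ref{thm:ends} in Section~\ref{sec:tri}, Theorem~\ref{thm:main} in Section~\ref{sec:gap}, and Theorem~\ref{thm:two} in Section~\ref{sec:noness}. Section~\ref{sec:app} contains the proof of Corollary~\ref{cor:chain} and explains the restriction $q\le3$.

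\section{Preliminaries}\label{sec:pre}

We write $S+x$ for $S\cup\{x\}$ and $S-x$ for $S-\{x\}$. Unless stated otherwise, $q\in\{2,3\}$.

\paragraph*{Tight multimatroids}
The following notions are due to Bouchet~\cite{MM1,MM2,MM3}. Let $V$ be a finite family of pairwise disjoint $q$-element sets. We call these sets \emph{vertices} and their members \emph{elements}. The vertex containing an element $x$ is denoted by $\ov x$. If $q=2$, then $x^*$ is the other element of $\ov x$.

A \emph{subtransversal} is a set $S$ containing at most one element of each vertex, and its \emph{support} is $\ov S=\{\ov x:x\in S\}$. For $X\subseteq V$, we say that $S$ is \emph{on} $X$ if $\ov S\subseteq X$, and that $S$ is a \emph{transversal of $X$} if $\ov S=X$. A \emph{transversal} is a transversal of $V$. We write $S_X=\{x\in S:\ov x\in X\}$.

Given a function $r$ on subtransversals, we say that $S$ \emph{spans} $x$ if $r(S+x)=r(S)$. The pair $M=(V,r)$ is a \emph{tight $q$-matroid} if the following hold.
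\begin{enumerate}[label=(R\arabic*)]
\item On the subsets of each subtransversal $T$, $r$ is the rank function of a matroid $M[T]$.
\item A subtransversal $S$ spans at most one element of each vertex outside $\ov S$.
\item For each vertex $v$, every transversal of $V-v$ spans an element of $v$.
\end{enumerate}
From now on $M$ is a tight $q$-matroid with vertex set $V=V(M)$. Its independent sets, circuits, and loops are those of the matroids $M[T]$. A \emph{triangle} is a circuit of size three. A \emph{basis} is an independent transversal. By (R2), every independent set extends to a basis, so the bases determine $M$. An \emph{isomorphism} is a bijection of elements that preserves vertices and ranks.

For a subtransversal $S$, the \emph{minor} $M|S$ is the tight $q$-matroid on $V-\ov S$ with rank function $A\mapsto r(A\cup S)-r(S)$. We call $M|x=M|\{x\}$ an \emph{elementary minor} at $\ov x$.

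Two subtransversals \emph{differ at} a vertex if they contain distinct elements of that vertex. Two circuits never differ at exactly one vertex, since their elements outside that vertex would violate (R2). We refer to this as \emph{orthogonality}.

\begin{lemma}\label{lem:dc}
Let $T$ be a transversal, $x\in T$, and $y\in\ov x-x$. Then $(M|x)[T-x]=M[T]/x$. If $T-x$ spans $x$, then $(M|y)[T-x]=M[T]\setminus x$.
\end{lemma}
\begin{proof}
The first statement is the definition. For the second, no subset of $T-x$ spans $y$, by (R2).
\end{proof}

\paragraph*{Connectivity}
For subtransversals $S$ and $R$ with disjoint supports, let
\[
d(S,R)=r(S)+r(R)-r(S\cup R).
\]
By submodularity, $d$ is nondecreasing in both arguments. For a transversal $T$, the function $\lambda_T(X)=d(T_X,T_{V-X})$ is the connectivity function of $M[T]$, so it is submodular. In line with Bouchet's treatment of separators~\cite{MM2,MM3}, we put
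\[
\lambda_M(X)=\max_T\lambda_T(X).
\]
Then $\lambda_M(X)=\lambda_M(V-X)\le|X|$ and $\lambda_{M|S}(X-\ov S)\le\lambda_M(X)$.

A set $X$ is a \emph{separator} if $\lambda_M(X)=0$, and it is \emph{$2$-separating} if $\lambda_M(X)\le1$. A \emph{$2$-separation} is a partition $(X,Y)$ of $V$ such that $X$ is $2$-separating and $|X|,|Y|\ge2$. We say that $M$ is \emph{connected} if its only separators are $\emptyset$ and $V$, and \emph{$3$-connected} if it is connected and has no $2$-separation.

For a basis $B$ and a vertex $v$, the set $B_{V-v}$ spans a unique $x\in v$. The unique circuit in $B_{V-v}+x$ is the \emph{fundamental circuit} at $v$. The \emph{fundamental graph} at $B$ joins each $v$ to the other vertices in the support of this circuit. This relation is symmetric by orthogonality.

\begin{theorem}[Bouchet~{\cite[7.3, 8.3, and 8.7]{MM3}}; see~\cite{CCN}]\label{thm:B}
Let $G$ be the fundamental graph of $M$ at a basis $B$.
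\begin{enumerate}
\item For $x\in B$, the fundamental graph of $M|x$ at $B-x$ is $G-\ov x$.
\item The separators of $M$ are the unions of vertex sets of components of $G$.
\item If $M$ is connected, then each vertex has at most one element $x$ such that $M|x$ is disconnected.
\end{enumerate}
\end{theorem}

In particular, $\{v\}$ is a separator if and only if $v$ contains a loop.

\begin{lemma}\label{lem:pair}
The support of a circuit of size two is $2$-separating.
\end{lemma}
\begin{proof}
Let $C$ be the circuit and $X=\ov C$. If $\lambda_T(X)=2$, then $T_X$ is independent and $T_{V-X}$ spans both of its elements. Orthogonality with $C$ gives $T_X=C$, a contradiction.
\end{proof}

We will often use Lemma~\ref{lem:pair} and the first two parts of the next lemma without mention.

\begin{lemma}\label{lem:basic}
Let $M$ be $3$-connected with $|V|\ge4$.
\begin{enumerate}
\item Every circuit has at least three elements.
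\item Every elementary minor is connected.
\item Distinct triangles with the same support are disjoint.
\end{enumerate}
\end{lemma}
\begin{proof}
Since $M$ has no loop, (i) follows from Lemma~\ref{lem:pair}.

For (ii), suppose that $V-\ov x$ is partitioned into nonempty separators $X,Y$ of $M|x$, where $|X|\ge2$. Let $S$ and $R$ be transversals of $X$ and $Y$. Removing one element from a matroid lowers its connectivity function by at most one, so $d(S,R+x)\le1$. Let $y\in\ov x-x$. If $S\cup R$ does not span $y$, then $d(S,R+y)=d(S,R)\le d(S,R+x)\le1$. If it spans $y$, then $d(S,R)=0$ by Lemma~\ref{lem:dc}, and again $d(S,R+y)\le1$. Hence $(X,Y+\ov x)$ is a $2$-separation of $M$, a contradiction.

For (iii), suppose that $\{x,y,z\}$ and $\{x,y',z'\}$ are distinct triangles with $y'\in\ov y$ and $z'\in\ov z$. By orthogonality, $y\ne y'$ and $z\ne z'$. By (R2), $\{y,z'\}$ is independent in $M|x$. For a basis of $M|x$ containing it, $\{y,z\}$ and $\{y',z'\}$ are the fundamental circuits at $\ov z$ and $\ov y$. So $\{\ov y,\ov z\}$ is a separator of $M|x$, contradicting (ii).
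\end{proof}

\paragraph*{Even delta-matroids}
Given an even delta-matroid $D$, replace each vertex $v$ with a pair $\{v^0,v^1\}$, and identify $F\subseteq V$ with the transversal $\{v^1:v\in F\}\cup\{v^0:v\notin F\}$. The feasible sets become the bases of a tight $2$-matroid, and every tight $2$-matroid arises in this way; see \cite{MM1,MM3} and \cite[Section~3]{CCN}. Deletion and contraction become the two elementary minors, and equivalence becomes isomorphism. Separators and fundamental graphs are unchanged. We check that the same is true of $2$-separating sets.

\begin{lemma}
Let $q=2$. Then $\lambda_M(X)\le1$ if and only if $B_X\cup B'_{V-X}$ is a basis for all bases $B,B'$ that differ at an even number of vertices of $X$.
\end{lemma}
\begin{proof}
By (R2) and (R3), replacing $x$ with $x^*$ in a transversal $T$ changes its nullity $|T|-r(T)$ by exactly one. So for $B,B'$ as in the statement, the nullity $d(B_X,B'_{V-X})$ of $B_X\cup B'_{V-X}$ is even. This proves the forward direction.

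Conversely, suppose that $d(S,R)\ge2$ for transversals $S$ of $X$ and $R$ of $V-X$. If $S-x$ spans $x\in S$, then replacing $x$ with $x^*$ raises $r(S)$ and does not lower $d(S,R)$. Thus we may take $S$ and $R$ independent, so that $d(S,R)$ is the nullity of $S\cup R$. If it is odd, replace an element $x\in S$ lying in a circuit of $S\cup R$ with $x^*$. This keeps $S$ independent and lowers the nullity by one. So we may assume that the nullity is even and positive. Then any bases $B\supseteq S$ and $B'\supseteq R$ violate the condition.
\end{proof}

\section{Shrinking 2-separating sets}\label{sec:shrink}

Let $(X,Y)$ be a partition of $V$ and let $u\in X$. A transversal $A$ of $X-u$ \emph{shrinks $X$ to $u$} if it spans no element of $u$. For any transversals $A$ of $X-u$ and $R$ of $Y$, the set $A\cup R$ spans a unique $z\in u$. Hence for $x\in u$,
\begin{equation}\label{eq:line}
d(A+x,R)=
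\begin{cases}
d(A,R)+1&\text{if $A$ shrinks $X$ and $x=z$},\\
d(A,R)&\text{otherwise}.
\end{cases}
\end{equation}

\begin{lemma}\label{lem:sep}
A set $X$ is a separator if and only if no subtransversal shrinks $X$. If $X$ is not a separator, then for every transversal $R$ of $V-X$ there is a transversal $S$ of $X$ with $d(S,R)\ge1$.
\end{lemma}
\begin{proof}
Fix $R$. If $A$ shrinks $X$, then $d(A+z,R)\ge1$ by \eqref{eq:line}. If nothing shrinks $X$, then by \eqref{eq:line}, $d(S,R)$ is the same for all transversals $S$ of $X$. Extend a maximal independent subset of $R$ to a basis $B$. Then $d(B_X,R)=0$, so this common value is zero.
\end{proof}

Although $\lambda_M$ is only defined as a maximum of submodular functions, $2$-separating sets can be uncrossed.

\begin{lemma}\label{lem:union}
If $M$ is connected, then the union of two intersecting $2$-separating sets is $2$-separating.
\end{lemma}
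\begin{proof}
Let $U$ be the union and $I$ the intersection. Then $\lambda_T(U)+\lambda_T(I)\le2$ for every transversal $T$. Suppose that $\lambda_T(U)=2$. Then $T_I$ is a separator of the matroid $M[T]$, so $d(T_{U-I},T_{V-U})=2$. As $\emptyset\ne I\ne V$, Lemma~\ref{lem:sep} allows us to change $T$ on $I$ to obtain $T'$ with $\lambda_{T'}(I)\ge1$. But $\lambda_{T'}(U)\ge d(T_{U-I},T_{V-U})=2$, a contradiction.
\end{proof}

The next lemma says that a $2$-separation is a $2$-sum. This is where we need $q\le3$.

\begin{lemma}\label{lem:sum}
Let $(X,Y)$ be a partition of $V$ with $\lambda_M(X)=1$. Then there are maps $\sigma$ and $\tau$ from the transversals of $X$ and of $Y$, respectively, onto $\{1,\dots,q\}$ such that $d(S,R)=1$ if and only if $\sigma(S)=\tau(R)$.
\end{lemma}
\begin{proof}
A \emph{line} of $X$ is a set $\{A+x:x\in u\}$, where $u\in X$ and $A$ is a transversal of $X-u$. It is \emph{proper} if $A$ shrinks $X$. Lines of $Y$ are defined in the same way. By Lemma~\ref{lem:sep}, both $X$ and $Y$ have proper lines.

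For a transversal $R$ of $Y$, let $\mathcal S(R)$ be the set of transversals $S$ of $X$ with $d(S,R)=1$. By \eqref{eq:line}, $\mathcal S(R)$ contains exactly one member of each proper line of $X$, and all or none of the members of each other line. Symmetrically, $\mathcal S(R)$ is constant along each improper line of $Y$, while along a proper line of $Y$ the sets $\mathcal S(R)$ partition the transversals of $X$ into $q$ nonempty parts.

We claim that two such partitions with a common part $\mathcal S$ are equal. This is clear if $q=2$, so let $q=3$. In either partition, two distinct collinear transversals outside $\mathcal S$ lie in the same part exactly when their line is improper. So it suffices to show that the complement of $\mathcal S$ is connected under collinearity. This complement meets no line in exactly one member. Every subset of $\{1,2,3\}^k$ with this property is connected, by induction on $k$. Indeed, its intersection with each of the three layers given by the last coordinate is connected or empty, and each nonempty intersection is joined to another one. This proves the claim.

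Fix the partition given by one proper line of $Y$. Any two transversals of $Y$ are joined by a sequence of lines, so by the claim, every $\mathcal S(R)$ is one of its parts. Number the parts, let $\sigma(S)$ be the number of the part containing $S$, and let $\tau(R)$ be the number of $\mathcal S(R)$.
\end{proof}

\begin{lemma}\label{lem:shrink}
Let $M$ be connected, let $(X,Y)$ be a partition of $V$ into nonempty $2$-separating sets, and let $A$ shrink $X$ to $u$.
\begin{enumerate}
\item The rank functions of $M$ and $M|A$ agree on the subtransversals on $Y$.
\item For every transversal $S$ of $X$, there is $x\in u$ such that $M|S=M|(A+x)$.
\item If $A'$ also shrinks $X$, then some isomorphism from $M|A$ to $M|A'$ fixes every element on $Y$.
\item $\lambda_{M|A}(U)=\lambda_M(U)$ for every $U\subseteq Y$. In particular, $M|A$ is connected.
\end{enumerate}
\end{lemma}
\begin{proof}
Let $R$ be a transversal of $Y$. Since $\lambda_M(X)=1$, \eqref{eq:line} gives $d(A,R)=0$, which implies (i).

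Take $\sigma$ and $\tau$ from Lemma~\ref{lem:sum}. By \eqref{eq:line}, $x\mapsto\sigma(A+x)$ is a bijection from $u$ to $\{1,\dots,q\}$. The rank of $R$ in $M|S$ is $r(R)-d(S,R)$. So $M|S$ depends only on $\sigma(S)$, which gives (ii). The rank of $R+x$ in $M|A$ is $r(R)+1-d(A+x,R)$. So we obtain (iii) by sending $x$ to the element $x'$ with $\sigma(A'+x')=\sigma(A+x)$.

Finally, $d(R_U,R_{Y-U}\cup S)$ equals $r(R_U)$ minus the rank of $R_U$ in $(M|S)|R_{Y-U}$. By (ii), its maximum over all $R$ and $S$ is attained with $S\supseteq A$. By (i), this maximum is $\lambda_{M|A}(U)$. Since a separator of $M|A$ or its complement lies in $Y$, (iv) follows.
\end{proof}

\begin{lemma}\label{lem:remove}
Let $M$ be connected and let $X\ne V$ be a $2$-separating set with $|X|\ge2$. Let $y$ be an element on $X$.
\begin{enumerate}
\item If $X-\ov y$ is not a separator of $M|y$, then $y$ belongs to a set that shrinks $X$.
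\item If $M|y$ is disconnected, then it has a nonempty separator contained in $X-\ov y$.
\item Let $X'$ be a $2$-separating set disjoint from $X$ with $|X'|\ge2$, and let $y'$ be an element on $X'$. If $M|y$ and $M|y'$ are connected, then so is $M|\{y,y'\}$.
\item If there is no circuit of size two on $X$, then $X$ has two vertices at which all elementary minors are connected.
\end{enumerate}
\end{lemma}
\begin{proof}
For (i), apply Lemma~\ref{lem:sep} to $M|y$. For (ii), we may assume by (i) that $y$ belongs to a set $A$ shrinking $X$. Then $M|A$ is a connected minor of $M|y$ whose vertex set contains $Y$. So every separator of $M|y$ contains $Y$ or avoids $Y$, and (ii) follows.

For (iii), part (i) shows that $y'$ belongs to a set shrinking $X'$. By Lemma~\ref{lem:shrink}(i) and the monotonicity of $d$, the rank functions of $M$ and $M|y'$ agree on $X$. If $M|\{y,y'\}$ is disconnected, then by (ii) applied to $M|y'$, it has a nonempty separator $K\subseteq X-\ov y$. By Lemma~\ref{lem:sep}, whether $K$ is a separator depends only on the ranks of subtransversals on $K$. So $K$ is a separator of $M|y$, a contradiction.

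For (iv), we may assume that some elementary minor at a vertex of $X$ is disconnected. Using (ii), choose an element $x$ on $X$ and a nonempty separator $K\subseteq X-\ov x$ of $M|x$ with $|K|$ minimum. Then $|K|\ge2$, as $M$ has no circuit of size at most two on $X$. Suppose that $M|z$ is disconnected for some $z$ on $K$. Let $G$ be the fundamental graph at a basis containing the independent set $\{x,z\}$. Since $G$ is connected and $K$ is a union of components of $G-\ov x$, the graph $G-K$ is connected. So the disconnected graph $G-\ov z$ has a component inside $K-\ov z$. This contradicts the choice of $K$. Hence every vertex of $K$ is as required.
\end{proof}

\section{Triangles in 3-connected tight multimatroids}\label{sec:tri}

We first give an example of an essential vertex that meets no triangle. Let $|V|=8$ and let $a,b,c,d\in V$ be distinct. Declare all even subsets of $V$ feasible except
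\[
\emptyset,\qquad\{a,b\},\qquad V-\{c,d\},\qquad V.
\]
A failure of the exchange axiom would need three infeasible even sets with pairwise symmetric differences of size two. So we have an even delta-matroid $D$. Every pattern on three vertices extends to $16$ even sets, so there is no circuit of size at most three.

Let $(X,Y)$ be a partition of $V$ with $|X|,|Y|\ge2$. If neither side is $\{a,b\}$, then each side contains a feasible pair, and combining these two feasible sets gives the infeasible set $\emptyset$. Otherwise neither side is $\{c,d\}$, and the same argument applies to complements. So $D$ is $3$-connected. Yet for $v\notin\{a,b,c,d\}$, the set $\{a,b\}$ is $2$-separating in $D\setminus v$ and $\{c,d\}$ is $2$-separating in $D/v$.

We do obtain circuits when all elementary minors at a vertex share a $2$-separation. A vertex $v\in X$ is \emph{critical for $X$} if $X-v$ is $2$-separating in $M|x$ for every $x\in v$.

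\begin{lemma}\label{lem:guts}
Let $v$ be critical for $X$, let $T$ be a transversal with $\lambda_T(X)\ge2$, and let $x\in T\cap v$. Then $\lambda_T(X)=2$, the set $T_{V-X}$ spans $x$, and $T_X-x$ does not span $x$.
\end{lemma}
\begin{proof}
Put $S=T_X$ and $R=T_{V-X}$. In $M[T]/x$, the connectivity of $S-x$ is
\[
\lambda_T(X)+r(R+x)-r(R)-r(x),
\]
and it is at most one. So $\lambda_T(X)=2$ and $R$ spans $x$. Now Lemma~\ref{lem:dc} applies to $M[T]\setminus x$ and gives $r(S-x)+r(R)-r(T)\le1$. Thus $r(S-x)<r(S)$.
\end{proof}

\begin{lemma}\label{lem:crit}
Let $M$ be $3$-connected and let $X\subseteq V$ satisfy $|X|,|V-X|\ge2$.
\begin{enumerate}
\item At most two vertices are critical for $X$.
\item If $v$ is critical for $X$, then at most one element of $v$ belongs to a circuit on $X$.
\item If $|X|=3$ and $v$ is critical for $X$, then $X$ is the support of a triangle, and no other vertex is critical for $X$.
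\end{enumerate}
\end{lemma}
\begin{proof}
Choose $T$ with $\lambda_T(X)\ge2$ and put $R=T_{V-X}$. By Lemma~\ref{lem:guts}, the elements of $T$ in critical vertices are coloops of $M[T_X]$ and are spanned by $R$. Three of them would give $\lambda_T(X)\ge3$, contrary to that lemma. This proves (i). By orthogonality, a circuit on $X$ that meets a critical vertex agrees with $T$ there. This proves (ii).

In (iii), $v$ is also critical for $(V-X)+v$. By Lemma~\ref{lem:guts} applied to this set, some transversal of $X-v$ spans an element of $v$. So $X$ is the support of a triangle $C$. If a second vertex is critical for $X$, then $R$ spans two elements of $C$, and hence all three. Then $T'=C\cup R$ satisfies $\lambda_{T'}(X)=2$, although each element of $C$ is spanned by the other two. This contradicts Lemma~\ref{lem:guts}.
\end{proof}

The following lemma recognizes a tight path of triangles that closes up. It plays the role of \cite[Lemma~4.13]{KO}.

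\begin{lemma}\label{lem:cycle}
Let $M$ be $3$-connected with $|V|\ge4$. Let $B$ be a subtransversal and let $W$ be a nonempty subset of $\ov B$ with $|\ov B-W|\le1$. Suppose that every element $x\notin B$ on $W$ belongs to a triangle contained in $B+x$. Then $M$ is cyclic.
\end{lemma}
\begin{proof}
The triangles for two such elements of one vertex would differ only at that vertex. So $q=2$. By orthogonality again, no circuit contained in $B$ meets a vertex of $W$. Hence $B$ is independent. Let $G$ be the fundamental graph at a basis containing $B$. The given triangles are fundamental circuits, so each vertex of $W$ has exactly two neighbors, both in $\ov B$.

If $\ov B=W$, then $G$ is a cycle because it is connected. Otherwise $\ov B=W+p$ for a vertex $p\notin W$. As $G-p$ is connected, $V=W+p$. Since $p$ has a neighbor, $G-p$ is a path, and its ends are precisely the neighbors of $p$. Again $G$ is a cycle.
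\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:ends}]
Let $\Gamma$ be the graph on the elements of $M$ in which $x$ and $y$ are adjacent if $\ov x\ne\ov y$ and $M|\{x,y\}\cong N$. An \emph{end} is a non-isolated element $x$ such that $M|x$ is $3$-connected. Suppose for contradiction that at most one vertex contains an end. If there is an end, then fix one, say $e$, and put $p=\ov e$. If there is none, then all references to $e$ and $p$ below are to be omitted.

Call an element \emph{active} if it is non-isolated and not in $p$. Every edge of $\Gamma$ contains an active element.

\claim{I} If $x$ is active, then $M|x$ has exactly one $2$-separating pair $P(x)$. At most one triangle contains $x$, and its support is $P(x)+\ov x$. The neighbors of $x$ are precisely the elements on $P(x)$ that lie in no triangle with $x$.

Let $y$ be a neighbor of $x$. The minor $M|x$ is connected, has at least five vertices, and has a $2$-separation. Since $M|\{x,y\}$ is $3$-connected, in every $2$-separation of $M|x$ the side containing $\ov y$ has size two. So there is a $2$-separating pair, and every such pair contains $\ov y$. By Lemma~\ref{lem:union}, two such pairs would give a side of size three. Thus $P(x)$ is unique, and every neighbor of $x$ is on $P(x)$.

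The statement on triangles follows from Lemmas~\ref{lem:pair} and~\ref{lem:basic}(iii). An element on $P(x)$ shrinks $P(x)$ in $M|x$ exactly when it lies in no triangle with $x$. Every neighbor of $x$ shrinks $P(x)$, as $N$ has no loop. The converse follows from Lemma~\ref{lem:shrink}(iii). This proves Claim~I.

\medskip
Two vertices other than $p$ are \emph{linked} if every element of each has a neighbor in the other.

\claim{II} If an active element $x$ has two neighbors in a vertex $a\ne p$, then $\ov x$ and $a$ are linked.

Put $v=\ov x$. There are distinct active $y,y'\in a$ with $v\in P(y)\cap P(y')$. Suppose that $x'\in v$ is adjacent to neither. By Claim~I, there are triangles containing $\{x',y\}$ and $\{x',y'\}$. By orthogonality they have the same support, contradicting Lemma~\ref{lem:basic}(iii). So every $x'\in v$ has a neighbor in $a$, and therefore is active with $a\in P(x')$. The same argument with $v$ and $a$ exchanged completes the proof of Claim~II.

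\claim{III} No two vertices are linked.

Suppose that $v$ and $a$ are linked. Write $P(x)=\{a,c(x)\}$ for $x\in v$ and $P(y)=\{v,c(y)\}$ for $y\in a$. By Lemma~\ref{lem:crit}(iii), the function $c$ is not constant on $v\cup a$. So by symmetry we may assume that $b=c(x_0)\ne p$ for some $x_0\in v$.

The set $\{v,a,b\}$ is the support of a triangle. This holds by Claim~I if $x_0$ lies in a triangle. Otherwise $x_0$ is adjacent to every element of $b$, so $v$ and $b$ are linked by Claim~II. Then $v$ is critical for $\{v,a,b\}$, and Lemma~\ref{lem:crit}(iii) provides the triangle.

Let this triangle be $\{x,y,z\}$, where $x\in v$, $y\in a$, and $z\in b$. By Claim~I, $c(x)=c(y)=b$, and every element of $b-z$ is adjacent to both $x$ and $y$. If $q=3$, then $b$ is linked to both $v$ and $a$ by Claim~II, so $c$ is constant, a contradiction. If $q=2$, then $z^*$ is active and $P(z^*)=\{v,a\}$. By Claim~I, either $z^*$ is adjacent to both $x^*$ and $y^*$, or $\{x^*,y^*,z^*\}$ is a triangle. In both cases $c(x^*)=c(y^*)=b$, and again $c$ is constant. This proves Claim~III.

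\medskip
Let $x$ be active and choose $a\in P(x)$ other than $p$. By Claims~II and~III, $x$ has at most one neighbor in $a$. By Claim~I, it follows that $q=2$, that $x$ has exactly two neighbors $y$ and $z$, and that $C_x=\{y^*,x,z^*\}$ is a triangle. Thus the supports of the triangles along a path of active elements overlap as in a tight path.

Since $M|e$ is $3$-connected, no triangle contains $e$. Suppose that both $x$ and $x^*$ are active. By orthogonality, $C_x$ and $C_{x^*}$ differ at a second vertex $a$, and $a\ne p$. Then $x$ and $x^*$ are adjacent to different elements of $a$. So $\ov x$ and $a$ are linked, contradicting Claim~III.

Hence $B=\{x^*:x\text{ is active}\}+e^*$ is a subtransversal, and $C_x\subseteq B+x$ for every active $x$. Lemma~\ref{lem:cycle}, with $W$ the set of vertices containing active elements, shows that $M$ is cyclic. This is a contradiction.
\end{proof}

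\section{Minors with at least three fewer vertices}\label{sec:gap}

In this section, $N$ is a $3$-connected tight $q$-matroid with $n\ge4$ vertices. We will show that if $N$ is a largest $3$-connected proper minor and is far from $M$, then the $2$-separations of many elementary minors of $M$ come from one partition of $V$. The first lemma deals with that situation.

\begin{lemma}\label{lem:closed}
Let $M$ be $3$-connected and let $X_1,\dots,X_m$ be disjoint subsets of $V$ with union $W$ such that either
\begin{enumerate}[label=\rm(\alph*)]
\item $m=1$, $|X_1|\ge3$, and $|V-X_1|\ge2$, or
\item $m\ge3$ and $|X_i|=2$ for all $i$.
\end{enumerate}
Let $\mathcal A$ be a nonempty set of elements on $W$ such that for all $x\in\mathcal A$ and all $i$,
\begin{enumerate}[label=\rm(C\arabic*)]
\item $X_i-\ov x$ is $2$-separating in $M|x$, and
\item if $|X_i-\ov x|\ge2$, then $\mathcal A$ contains every element $y$ on $X_i-\ov x$ for which $M|\{x,y\}$ is connected.
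\end{enumerate}
Then $M$ is cyclic.
\end{lemma}
\begin{proof}
Applying (C2) and Theorem~\ref{thm:B}(iii) twice, we see that every vertex of $W$ has at least $q-1$ elements in $\mathcal A$. Call a vertex \emph{full} if all of its elements are in $\mathcal A$. Lemma~\ref{lem:remove}(iv), applied to $M|x$, gives the following.
\begin{itemize}
\item[$(*)$] If $x\in\mathcal A$ and $|X_i-\ov x|\ge2$, then $x$ belongs to a triangle on $X_i+\ov x$, or $X_i-\ov x$ has two full vertices.
\end{itemize}

Suppose that there is a full vertex $v$, say in $X_1$. Let $i$ satisfy $|X_i-v|\ge2$. By (C1), $v$ is critical for $X_i+v$. By Lemma~\ref{lem:crit}(ii), some element of $v$ belongs to no circuit on $X_i+v$. So $X_i-v$ has two full vertices by $(*)$. In case (a), we obtain three vertices critical for $X_1$. In case (b), all four vertices of $X_2\cup X_3$ are critical for $V-X_1$. Both contradict Lemma~\ref{lem:crit}(i).

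So no vertex is full, and the elements on $W$ outside $\mathcal A$ form a transversal $B$ of $W$. Given $x\in\mathcal A$, choose $i$ with $|X_i-\ov x|\ge2$. By $(*)$, there is a triangle $\{x,y,z\}$ on $X_i+\ov x$. Then $M|\{x,y\}$ is disconnected. By Theorem~\ref{thm:B}(iii) and (C2), the other elements of $\ov y$ are in $\mathcal A$, and so $y\in B$. Likewise $z\in B$. Now Lemma~\ref{lem:cycle} applies.
\end{proof}

An \emph{$N$-partition} of a connected tight $q$-matroid $Z$ is a partition $\pi$ of $V(Z)$ into $2$-separating sets such that some minor $N'\cong N$ of $Z$ has exactly one vertex in each part. We say that $N'$ \emph{represents} $\pi$. The parts correspond to the branches at one node of a decomposition in the style of Cunningham and Edmonds~\cite{CE}. A part is \emph{large} if it has at least two vertices. We write $\pi-u$ for the partition induced on $V(Z)-u$.

\begin{lemma}\label{lem:part}
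Let $Z$ be connected and let $N'\cong N$ be a minor of $Z$.
\begin{enumerate}
\item $N'$ represents at most one $N$-partition of $Z$.
\item In every $N$-partition of $Z$, each $2$-separating pair is contained in a part.
\item If no $3$-connected minor of $Z$ has a proper minor isomorphic to $N$, then $N'$ represents an $N$-partition of $Z$.
\item If $y$ is an element on a large part of an $N$-partition $\pi$ and $Z|y$ is connected, then $\pi-\ov y$ is an $N$-partition of $Z|y$.
\end{enumerate}
\end{lemma}
\begin{proof}
As $N$ is $3$-connected and $n\ge4$, no $2$-separating set of $Z$ contains exactly two vertices of a minor isomorphic to $N$. So by Lemma~\ref{lem:union}, intersecting parts of two partitions represented by $N'$ contain the same vertex of $N'$. This proves (i). If a $2$-separating pair met two parts of an $N$-partition, then their union would be $2$-separating by the same lemma. This proves (ii).

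We prove (iii) by induction on $|V(Z)|$. Write $N'=Z|S$. If $S=\emptyset$, take the partition into singletons. Otherwise $Z$ has a $2$-separation $(X,Y)$, and we may assume that $X$ contains at most one vertex of $N'$. There is a set $A$ shrinking $X$ to a vertex $u$ such that $N'$ is a minor of $Z|A$. Indeed, if $X$ contains a vertex of $N'$, then $A=S_X$ will do, as $N'$ has no loop. Otherwise any set shrinking $X$ will do, by Lemma~\ref{lem:shrink}(ii). By induction, $N'$ represents an $N$-partition of the connected minor $Z|A$. Add $X-u$ to the part containing $u$. The other parts, and the complement of this part, are $2$-separating in $Z$ by Lemma~\ref{lem:shrink}(iv). This proves (iii).

For (iv), let $Z|S$ represent $\pi$ and let $X$ be the part containing $\ov y$. Then $S_X$ shrinks $X$. By Lemma~\ref{lem:remove}(i), so does some set $A$ containing $y$. By Lemma~\ref{lem:shrink}(iii), $Z|((S-S_X)\cup A)$ is isomorphic to $N$, and it represents $\pi-\ov y$.
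\end{proof}

Krotov~\cite{Krotov1} proved a statement of the same kind as the next proposition for irreducible retracts of multiary quasigroups.

\begin{proposition}\label{prop:gap}
Let $N$ be a minor of a $3$-connected tight $q$-matroid $M$ with $|V|\ge n+3$. If $M$ is not cyclic, then some $3$-connected proper minor of $M$ has a proper minor isomorphic to $N$.
\end{proposition}
\begin{proof}
Suppose not. A \emph{state} is a pair $(x,\pi)$ in which $x$ is an element and $\pi$ is an $N$-partition of $M|x$. States exist by Lemma~\ref{lem:part}(iii). A \emph{move} from $(x,\pi)$ is an element $y$ on a large part of $\pi$ such that $M|\{x,y\}$ is connected. By Theorem~\ref{thm:B}(iii), every vertex of a large part contains a move.

Let $y$ be a move from $(x,\pi)$. By Lemma~\ref{lem:part}(iv), $\pi-\ov y$ is an $N$-partition of $M|\{x,y\}$. Applying Lemma~\ref{lem:part}(i) and (iii) to a minor representing it, we obtain a unique state $(y,\pi_y)$ with
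\[
\pi_y-\ov x=\pi-\ov y.
\]
Thus $\pi_y$ arises from $\pi$ by inserting $\ov x$ into some part $h(y)\in\pi$ and deleting $\ov y$. Moreover, $x$ is a move from $(y,\pi_y)$, and it leads back to $(x,\pi)$. We call the state $(x,\pi)$ \emph{coherent} if $h(y)$ is the same for all of its moves $y$.

\claim{I} A state $(x,\pi)$ with at least two large parts is coherent.

Let $y$ and $z$ be moves in distinct vertices. Call $\{y,z\}$ \emph{bad} if it spans an element of $\ov x$. In that case $\{\ov x,\ov z\}$ supports a circuit of $M|y$. So by Lemma~\ref{lem:part}(ii) and symmetry,
\begin{equation}\label{eq:bad}
\ov z\in h(y)\text{ and }\ov y\in h(z)\quad\text{if $\{y,z\}$ is bad}.
\end{equation}
We next show that
\begin{equation}\label{eq:good}
h(y)=h(z)\quad\text{if $y$ and $z$ are on different parts and $\{y,z\}$ is not bad}.
\end{equation}
By Lemma~\ref{lem:remove}(iii), $M|\{x,y,z\}$ is connected. By Lemma~\ref{lem:part}(iv), it has the $N$-partition $\pi-\ov y-\ov z$, represented by some $N'$. Since $\ov x$ contains no loop of $M|\{y,z\}$, that minor is connected as well. Both $\pi_y-\ov z$ and $\pi_z-\ov y$ are $N$-partitions of it represented by $N'$. They are equal by Lemma~\ref{lem:part}(i), which gives \eqref{eq:good}.

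It remains to exclude a bad pair $\{y_1,y_2\}$ with $y_1$ and $y_2$ on different parts $Y_1$ and $Y_2$. For such a pair, $h(y_1)=Y_2$ and $h(y_2)=Y_1$. For $i=1,2$, choose a move $z_i$ on $Y_i-\ov{y_i}$. Suppose that $\{y_1,z_2\}$ is bad. By orthogonality, there are triangles $\{y_1,y_2,x'\}$ and $\{y_1,z_2,x'\}$ with the same $x'\in\ov x$. By circuit elimination, $\{y_2,z_2,x'\}$ is a triangle. Then \eqref{eq:bad} gives $h(y_2)=Y_2$, a contradiction. So $\{y_1,z_2\}$ is not bad, and $h(z_2)=Y_2$ by \eqref{eq:good}. Symmetrically, $h(z_1)=Y_1$. Now the pair $\{z_1,z_2\}$ violates \eqref{eq:bad} or \eqref{eq:good}. This proves Claim~I.

\medskip
A state $(x,\pi)$ \emph{agrees with} a partition $\Pi$ of $V$ into $n$ parts if $\pi=\Pi-\ov x$ and $\pi_y=\Pi-\ov y$ for all of its moves $y$. A coherent state agrees with the partition obtained by inserting $\ov x$ into the common part $h(y)$.

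\claim{II} If $(x,\pi)$ agrees with $\Pi$, $y$ is a move from it, and $(y,\pi_y)$ is coherent, then $(y,\pi_y)$ agrees with $\Pi$.

The move $x$ from $(y,\pi_y)$ leads to $\Pi-\ov x$, so it returns $\ov y$ to its own part of $\Pi$. By coherence, so does every other move. This proves Claim~II.

\medskip
We now choose a state, a partition $\Pi$ with which it agrees, and parts $X_1,\dots,X_m$ of $\Pi$. Let $W$ denote their union.

First suppose that every state has only one large part. This part has $|V|-n\ge3$ vertices. It equals $h(y)$ for every move $y$, since otherwise $\pi_y$ has two large parts. So every state is coherent. Choose any state and the corresponding $\Pi$, let $m=1$, and let $X_1$ be the large part of $\Pi$.

Otherwise, choose a state with at least two large parts. By Claim~I, it agrees with some $\Pi$. If $\Pi$ has a part with at least three vertices, then let $m=1$ and let $X_1$ be that part. If not, let $X_1,\dots,X_m$ be all the large parts of $\Pi$, so that $m=|V|-n\ge3$. In both cases, $\Pi-u$ has at least two large parts for every $u\in W$.

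With any of these choices, every state of the form $(x,\Pi-\ov x)$ with $x$ on $W$ is coherent. Let $\mathcal A$ be the set of elements $x$ on $W$ such that $(x,\Pi-\ov x)$ is a state agreeing with $\Pi$. The chosen state has a move on $W$, so $\mathcal A\ne\emptyset$ by Claim~II. Condition (C1) holds by definition, and (C2) holds by Claim~II. By Lemma~\ref{lem:closed}, $M$ is cyclic, a contradiction.
\end{proof}

\begin{proof}[Proof of Theorems~\ref{thm:splitter} and~\ref{thm:main}]
Among the $3$-connected proper minors of $M$ having a minor isomorphic to $N$, choose $N'$ with the most vertices. By Theorem~\ref{thm:ends} and Proposition~\ref{prop:gap}, applied to $N'$, the difference $|V(M)|-|V(N')|$ is neither two nor at least three. So $N'$ is an elementary minor. Theorem~\ref{thm:splitter} is the case $q=2$.
\end{proof}

\section{Non-essential vertices}\label{sec:noness}

We first compare our connectivity with that of graphs and matroids.

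\begin{lemma}\label{lem:prime}
If $|V|\ge4$ and a fundamental graph $G$ of $M$ is prime, then $M$ is $3$-connected.
\end{lemma}
\begin{proof}
Let $B$ be the corresponding basis. As $G$ is connected, so is $M$. Suppose that $(X,Y)$ is a $2$-separation of $M$. Let $u\in X$ have a neighbor in $Y$ and let $w\in Y$ have a neighbor in $X$. Then $B_{X-u}$ shrinks $X$ and $B_{Y-w}$ shrinks $Y$. By Lemma~\ref{lem:shrink}(i), the latter remains true in $M|B_{X-u}$. Applying Lemma~\ref{lem:shrink}(iv) twice, we see that $M|B_{V-\{u,w\}}$ is connected. So $u$ and $w$ are adjacent. Hence the $X\times Y$ submatrix of the adjacency matrix has rank at most one, a contradiction.
\end{proof}

\begin{lemma}\label{lem:special}
A matroid is $3$-connected as an even delta-matroid if and only if it is $3$-connected as a matroid. For a graph $G$ with at least four vertices, $D(G)$ is $3$-connected if and only if $G$ is prime.
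\end{lemma}
\begin{proof}
Let $(X,Y)$ be a partition of $V$ and let $T$ be the transversal corresponding to $F\subseteq V$. For a matroid $K$ with rank function $\rho$, the matroid $M[T]$ is $(K|F)\oplus(K/F)^*$. Hence
\[
\lambda_T(X)=\rho(X\cap F)+\rho(Y\cap F)+\rho(X\cup F)+\rho(Y\cup F)-2\rho(F)-\rho(V).
\]
By submodularity this is at most $\rho(X)+\rho(Y)-\rho(V)$, with equality for $F=V$. This proves the first statement.

Let $A$ be the adjacency matrix of $G$. By Lemma~\ref{lem:prime}, it suffices to show that $\lambda_T(X)\le1$ if $A[X,Y]=ab^{\mathsf T}$ for vectors $a,b$. The rank function of $D(G)$ is that of the columns of $(I\mid A)$. The linear dependencies of $T$ correspond to the vectors $(\xi,\eta)$ in the kernel of $A[F,F]$, where $\xi$ is supported on $F\cap X$ and $\eta$ on $F\cap Y$. Those with $a^{\mathsf T}\xi=b^{\mathsf T}\eta=0$ are sums of dependencies of $T_X$ and of $T_Y$. So $\lambda_T(X)$ is at most the rank of the map $(\xi,\eta)\mapsto(a^{\mathsf T}\xi,b^{\mathsf T}\eta)$ on this kernel. Any two kernel vectors satisfy
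\[
(a^{\mathsf T}\xi')(b^{\mathsf T}\eta)=\xi'^{\mathsf T}A[X,X]\,\xi=(a^{\mathsf T}\xi)(b^{\mathsf T}\eta'),
\]
so this rank is at most one.
\end{proof}

The next lemma is well known. We derive it from the strong exchange property of even delta-matroids \cite[Theorem~4.2.4]{BGW}: for feasible $F_1,F_2$ and $u\in F_1\triangle F_2$, there is $w\in(F_1\triangle F_2)-u$ such that both $F_1\triangle\{u,w\}$ and $F_2\triangle\{u,w\}$ are feasible.

\begin{lemma}\label{lem:match}
Let $D$ be an even delta-matroid in which $\emptyset$ is feasible, and let $G$ be its fundamental graph at $\emptyset$. If $F$ is feasible, then $G[F]$ has a perfect matching. If $G[F]$ has exactly one perfect matching, then $F$ is feasible.
\end{lemma}
\begin{proof}
We use induction on $|F|$. The first statement follows by applying strong exchange to $\emptyset$ and $F$. For the second, let $uv$ be an edge of the matching, so that $\{u,v\}$ and $F-\{u,v\}$ are feasible. Apply strong exchange to these sets and $u$ to obtain $w$. If $w\ne v$, then $vw$ is an edge and $F-\{v,w\}$ is feasible, which gives a second perfect matching. So $w=v$ and $F$ is feasible.
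\end{proof}

If $G$ is bipartite, then by Lemma~\ref{lem:match}, twisting $D$ by one side of $G$ gives a matroid. If $G$ is a cycle, then the lemma determines $D$, except for the feasibility of $V$ when $|V|$ is even. So an odd cycle gives $D(G)$, and an even cycle gives a twist of a wheel or a whirl. In each cyclic case, every element of the tight $2$-matroid lies in a fundamental circuit of size three. Hence no vertex is non-essential when $|V|\ge5$, and the exception in Theorems~\ref{thm:splitter} and~\ref{thm:two} is necessary.

Let $S_4$ be the even delta-matroid on four vertices whose feasible sets are $\emptyset$ and all pairs. We will use the following known results.

\begin{theorem}\label{thm:known}
\leavevmode
\begin{enumerate}
\item {\rm(Oxley and Wu \cite[Corollary~3.5]{OW})} A $3$-connected matroid with at least four elements is a wheel or a whirl, or has two non-essential elements.
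\item {\rm(Kim and Oum \cite[Theorem~1.3]{KO})} If a prime graph $G$ with at least four vertices is not pivot-equivalent to a cycle, then for each of two distinct vertices $v$ there is a graph $H$ pivot-equivalent to $G$ such that $H-v$ is prime.
\item {\rm(Bouchet and Duchamp \cite{BD})} An even delta-matroid is binary if and only if it has no minor equivalent to $S_4$ or $U_{2,4}$.
\item {\rm(Kim and Oum \cite[Lemma~6.4]{KO})} Every $2$-connected outerplanar graph with at least five vertices is prime.
\item {\rm(Geelen \cite[Lemma~5.3]{Geelen})} Let $G$ be a graph with at least five vertices such that $G-v$ is prime and $v$ has degree at least two. If no vertex $w\ne v$ has the same neighbors as $v$ outside $\{v,w\}$, then $G$ is prime.
\end{enumerate}
\end{theorem}

Both $S_4$ and $U_{2,4}$ are $3$-connected, because in both the transversal $T$ corresponding to $V$ has $M[T]\cong U_{2,4}$. Each has exactly three pairs of complementary feasible sets. A binary even delta-matroid on four vertices has an even number of such pairs, since an adjacency matrix $(a_{ij})$ of order four has determinant $a_{12}a_{34}+a_{13}a_{24}+a_{14}a_{23}$ over $\mathrm{GF}(2)$.

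\begin{proof}[Proof of Theorem~\ref{thm:two}]
Let $D$ be $3$-connected and not cyclic. We use induction on $|V|$. If $|V|=4$, then every vertex is non-essential by Lemma~\ref{lem:basic}(ii). So let $|V|\ge5$.

The fundamental graphs of $D(G)$ are the graphs pivot-equivalent to $G$. By Lemmas~\ref{lem:prime} and~\ref{lem:special} and Theorem~\ref{thm:known}(i) and (ii), we may therefore assume that $D$ is neither binary nor a twist of a matroid. Then $D$ has a minor $N$ equivalent to $S_4$ or $U_{2,4}$.

Suppose that $|V|=5$, and let $p$ be the vertex outside $N$. After twisting, we may assume that $D\setminus p$ is equivalent to $N$ and $\{p\}$ is feasible. Let $f$ be the indicator function of the feasible sets, all of which now have odd size. The number of complementary pairs of feasible sets of $D\setminus u$ is
\[
Q_u=\sum_{w\ne u}f(\{w\})f(V-\{u,w\}).
\]
The sum $\sum_u f(\{u\})Q_u$ is even, as each pair $\{u,w\}$ contributes twice. Since $Q_p=3$, some $u\ne p$ has $Q_u$ odd. Then $D\setminus u$ is not binary, so it is $3$-connected by Theorem~\ref{thm:known}(iii). Thus $p$ and $u$ are non-essential.

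Now let $|V|\ge6$. By Theorem~\ref{thm:ends}, we may assume that
\begin{equation}\label{eq:none}
\text{$D$ has no $3$-connected minor with $|V|-2$ vertices.}
\end{equation}
By Theorem~\ref{thm:splitter}, $D$ has a $3$-connected non-binary elementary minor at some vertex $p$. By \eqref{eq:none} and induction, this minor is cyclic. So after twisting, $\emptyset$ is feasible and its fundamental graph $G$ is such that $C=G-p$ is a cycle. By the remarks after Lemma~\ref{lem:match}, the length $\ell$ of $C$ is even and $G$ is not bipartite. Hence $\ell\ge6$, and the neighbors of $p$ divide $C$ into at least two arcs, one of which has odd length.

Suppose that both neighbors in $C$ of some vertex $w$ of $C$ are adjacent to $p$. Then $G-w$ is $2$-connected and outerplanar. By Theorem~\ref{thm:known}(iv) and Lemma~\ref{lem:prime}, $w$ is non-essential. So is $p$, and we are done.

We may thus assume that no arc has length two and no two consecutive arcs have length one. A longest arc then has two adjacent interior vertices $w$ and $w'$. Let $G'$ be the fundamental graph of $D/w/w'$ at $\emptyset$. For any other vertices $a$ and $b$, the graph $G[\{w,w',a,b\}]$ has at most one perfect matching. So by Lemma~\ref{lem:match}, $G'$ is obtained from $G$ by shortening that arc by two. We show that $G'$ is prime, which contradicts \eqref{eq:none} by Lemma~\ref{lem:prime}.

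If $\ell=6$, then the arcs of $G$ have lengths $(1,5)$ or $(3,3)$. So those of $G'$ have lengths $(1,3)$, and Theorem~\ref{thm:known}(iv) applies. If $\ell\ge8$, then $G'-p$ is prime. By Theorem~\ref{thm:known}(v), $G'$ is prime unless its arcs have lengths $(2,\ell-4)$ or $(1,1,\ell-4)$. The first is impossible because some arc is odd. In the second, either $G$ has two consecutive arcs of length one, or the shortened arc had length $3<\ell-4$ and was not a longest arc. Both are impossible, so $G'$ is prime.
\end{proof}

\section{Applications and remarks}\label{sec:app}

\begin{proof}[Proof of Corollary~\ref{cor:chain}]
If $M\not\cong N$, then $M$ is not cyclic. Theorem~\ref{thm:main} gives a $3$-connected elementary minor with a minor isomorphic to $N$. It inherits the hypothesis, and we finish by induction.
\end{proof}

\paragraph*{Matroids}
A matroid is equivalent to its dual, so Theorem~\ref{thm:splitter} as stated gives Seymour's theorem with $N$ or $N^*$ as the retained minor. The proof gives $N$ itself. New copies of $N$ arise only from Lemma~\ref{lem:shrink}(iii), through isomorphisms that fix the elements of all vertices but one. Between connected matroids with at least two elements, such a map is a matroid isomorphism, because twisting a single element would produce bases of different sizes.

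\paragraph*{The restriction on $q$}
Lemma~\ref{lem:sum} fails for $q=4$. Regard the graph of a $k$-ary quasigroup of order $q$ as a set of transversals of $k+1$ vertices, and declare these to be the only circuits. This is a tight $q$-matroid in which every set is $2$-separating. The conclusion of Lemma~\ref{lem:sum} holds for some $2$-separation only if the quasigroup is permutably reducible. Krotov~\cite{Krotov2} constructed irreducible quasigroups of order four and arbitrarily large arity in which fixing any one variable gives a reducible quasigroup. So defining $3$-connectivity by the absence of $2$-sums would create new exceptions to the chain theorem when $q=4$.

For $q=3$, Theorem~\ref{thm:main} provides one $3$-connected elementary minor. For isotropic systems with no cycle as a fundamental graph, Allys~\cite{Allys} and Kim and Oum~\cite{KO} find vertices at which two of the three elementary minors are $3$-connected. We do not know whether this extends to all tight $3$-matroids.

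\end{document}
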